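\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Simple and Accurate Algorithm for the $p\to q$ Norm\\ of Non-Negative Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pirazzini and Spielman (2026) proved that, for $p\ge q\ge 1$, the $p\to q$ norm
of a non-negative $m\times n$ matrix with $s$ non-zero entries can be
approximated to relative error $\eps$ in expected time
$\Ot(s^{3/2}\log(1/\eps))$. We give a short and elementary proof of their
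theorem. It also yields the bound $\Ot(s\sqrt{m+n}\,\log(1/\eps))$, which is
better for dense matrices.

We maximize a sum of geometric means over one simplex, using the ordinary
logarithmic barrier. The gap between an arithmetic and a geometric mean is
comparable to a variance, and a variance is a Laplacian quadratic form. This
observation gives both the convergence of the method and the speed of its steps.
The only non-elementary result we use is a Laplacian solver with constant accuracy.
\end{abstract}

\section{Introduction}

For a matrix $A\in\R^{m\times n}$, let
\[
  \|A\|_{p\to q}=\max_{\|u\|_p=1}\|Au\|_q .
\]
This quantity is hard to approximate in general \cite{BV11}, but it is tractable
when $A$ is non-negative and $p\ge q\ge1$. In that regime Bhaskara and
Vijayaraghavan \cite{BV11} proved a polynomial bound for the power method of Boyd
\cite{Boy74}. Objois and Vladu \cite{OV25} then reached relative error $\eps$ in
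time $\Ot(s/\eps)$, where $s$ is the number of non-zero entries. Cutting planes
\cite{JLSW20}, applied to a concave formulation of Steinberg \cite{Ste05}, have
logarithmic dependence on $1/\eps$ but cubic dependence on $n$. Recently
Pirazzini and Spielman \cite{PS26} obtained time $\Ot(s^{3/2}\log(1/\eps))$ from
an interior point method on a product of power cones.

We prove the following strengthening of their main theorem by a simpler argument.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times n}$ be non-negative with $s$ non-zero entries, let
$1\le q\le p\le\infty$, and let $0<\eps\le 1/2$. Let $N\le\min(m+n,2s)$ be the
total number of non-zero rows and columns of $A$. Algorithm~\ref{alg:main}
returns a vector $u$ with
\[
  \|u\|_p=1\qquad\text{and}\qquad \|Au\|_q\ge(1-\eps)\|A\|_{p\to q}
\]
in expected time $\Ot(s\sqrt N\log(1/\eps))$. In particular, its expected time
is $\Ot(s^{3/2}\log(1/\eps))$.
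\end{theorem}

Larger values of $\eps$ are covered by running the algorithm with $\eps=1/2$.
Table~\ref{tab:times} shows how the bound relates to earlier ones.

\begin{table}[ht]
\centering
\caption{Running times for $m=O(n)$, up to polylogarithmic factors.}
\label{tab:times}
\begin{tabular}{llll}
\toprule
Algorithm & General & Sparse, $s=O(n)$ & Dense, $s=\Theta(n^2)$\\
\midrule
\cite{OV25}   & $s/\eps$ & $n/\eps$ & $n^2/\eps$\\
\cite{JLSW20} & $(ns+n^3)\log\frac1\eps$ & $n^3\log\frac1\eps$ & $n^3\log\frac1\eps$\\
\cite{PS26}   & $s^{3/2}\log\frac1\eps$ & $n^{3/2}\log\frac1\eps$ & $n^3\log\frac1\eps$\\
Theorem~\ref{thm:main} & $s\sqrt n\log\frac1\eps$ & $n^{3/2}\log\frac1\eps$ & $n^{5/2}\log\frac1\eps$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Techniques and proof overview}

Up to a constant, the norm is the supremum over a simplex of a concave function
$f(x)=\sum A_{ij}x_i^ax_j^b$ (Lemma~\ref{lem:form}). The proof in \cite{PS26}
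makes such an objective linear by adding a variable and a cone for every non-zero
entry, and later eliminates these variables from each Newton system. We leave $f$
as it is and maximize $\eta f(x)+\sum_\ell\ln x_\ell$ for growing $\eta$.

Each term of $f$ is a weighted geometric mean. Under a multiplicative change of
$x$, its linear approximation is the corresponding arithmetic mean, and the error
is comparable to a variance (Lemma~\ref{lem:CF}). Adding up these variances gives
a diagonally dominant matrix that controls the objective from above and from
below (Lemma~\ref{lem:model}).

The analysis has one invariant: the current point is within $1/2$ of maximizing
the current objective. Two calls to a Laplacian solver find a nearly steepest
feasible direction (Lemma~\ref{lem:direction}). If its slope is large, a step
along it gains a constant, so this can happen only $O(1)$ times in a row. If its
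slope is small, we can multiply $\eta$ by $1+\Theta(1/\sqrt N)$ and keep the
invariant (Lemma~\ref{lem:path}).

Several parts of the proof in \cite{PS26} are therefore not needed. We use no
self-concordant barrier for the power cone, no convergence theorem for inexact
Newton steps, no Schur complement and no Woodbury identity. The solver also does
not have to be a fixed linear operator, which the analysis in \cite{PS26} requires.

\subsection{Related work}

The closest work is \cite{PS26}. From it we take the change of variables in
Section~\ref{sec:form}, the plan of combining a barrier method with Laplacian
solvers, and the idea of scaling by the current point to expose diagonal
dominance. Laplacian solvers were used inside interior point methods by Daitch and
Spielman \cite{DS08} for flows, and by Cohen, M\k{a}dry, Tsipras and Vladu
\cite{CMTV17} for matrix scaling. Ahmadinejad, Jambulapati, Saberi and Sidford
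\cite{AJSS19} used such solvers for the linear Perron problem.

It is classical that a logarithmic barrier can be added directly to a suitably
smooth non-linear objective, with $O(\sqrt N\log(1/\eps))$ iterations. See the
scaled Lipschitz condition of Zhu \cite{Zhu92} and Kortanek and Zhu \cite{KZ93},
and the compatible objectives of Nesterov and Nemirovskii \cite{NN94}. Counting
Newton steps by comparing a constant gain with a bounded gap is also standard
\cite[Section 11.5]{BV04}. The variance inequality is due to Cartwright and Field
\cite{CF78}. Our contribution is to show that this inequality alone supplies the
estimates that the barrier method needs for this problem. Apart from the solver,
we prove everything we use.

\section{Preliminaries}

\subsection{Notation}

We write $\one$ for the all-ones vector, $x\circ y$ for the entrywise product,
and $\|h\|_L=\sqrt{h^\top Lh}$ for positive definite $L$. The exponent $q^*$ is
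defined by $1/q+1/q^*=1$, so that $\|y\|_q=\max_{\|v\|_{q^*}=1}\langle v,y\rangle$.
Matrices are given as lists of non-zero entries. As in \cite{PS26}, running times
count operations on real numbers, including powers. In our bounds $\Ot$ hides only
powers of $\log s$, and nothing that depends on $\eps$, $p$, $q$ or the values of
the entries.

\subsection{Laplacian solvers}

A symmetric matrix $L$ is diagonally dominant (SDD) if
$L_{\ell\ell}\ge\sum_{\ell'\ne\ell}|L_{\ell\ell'}|$ for all $\ell$. We need the
standard solver guarantee for relative error $1/2$ only.

\begin{theorem}[\cite{ST14,KMP14}]\label{thm:solver}
Given a positive definite SDD matrix $L$ with $O(s)$ non-zero entries and a
vector $r$, one can compute in expected time $\Ot(s)$ a vector $y$ with
$\|y-L^{-1}r\|_L\le\frac12\|L^{-1}r\|_L$.
\end{theorem}

\subsection{Arithmetic and geometric means}

For $y,t>0$ let
\[
  D(y,t)=y-t-t\ln\frac yt=\int_t^y\frac{\tau-t}{\tau}\,d\tau .
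\]
Bounding the denominator in the integral shows that, for
$y,t\in[\lambda,\Lambda]$ with $\lambda>0$,
\begin{equation}\label{eq:D}
  \frac{(y-t)^2}{2\Lambda}\le D(y,t)\le\frac{(y-t)^2}{2\lambda}.
\end{equation}

\begin{lemma}[\cite{CF78}]\label{lem:CF}
Let $\xi$ be a random variable with finitely many values, all in
$[\lambda,\Lambda]$ with $\lambda>0$, and let $G=\exp(\E\ln\xi)$ be its geometric
mean. Then
\[
  \frac{\Var\xi}{2\Lambda}\le\E\xi-G\le\frac{\Var\xi}{2\lambda}.
\]
\end{lemma}

\begin{proof}
Put $y=\xi$ in \eqref{eq:D}, take expectations, and minimize each of the three
expressions over $t\in[\lambda,\Lambda]$. The minimum of $\E(\xi-t)^2$ is
$\Var\xi$, at $t=\E\xi$. The minimum of $\E D(\xi,t)=\E\xi-G+D(G,t)$ is $\E\xi-G$,
at $t=G$.
\end{proof}

\section{A concave formulation on one simplex}\label{sec:form}

Assume $A\neq0$. Delete its zero rows and columns and scale it so that its
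largest entry is $1$. Then $2\le N=m+n\le 2s$ and $\|A\|_{p\to q}\ge1$. Set
\[
  a=\frac1{q^*},\qquad b=\frac1p,\qquad c=1-a-b=\frac1q-\frac1p .
\]
Because $p\ge q\ge 1$, the numbers $a,b,c$ form a probability distribution.

Vectors in $\R^N$ have one coordinate for each row and one for each column. The
index $i$ always denotes a row, $j$ a column, and $\ell$ either. Sums over $ij$
run over the non-zero entries of $A$. Define
\[
  f(x)=\sum_{ij}A_{ij}\,x_i^a\,x_j^b,\qquad
  \Delta=\Big\{x\in\R^N_{>0}:\sum_\ell x_\ell=1\Big\},\qquad
  f^*=\sup_{\Delta}f .
\]
Each monomial is a weighted geometric mean of $x_i$, $x_j$ and $1$, so $f$ is
concave. Also $0\le f\le s$ on $\Delta$. For $x\in\Delta$ let $u(x)\in\R^n$ have
entries $(x_j/\sum_{j'}x_{j'})^b$, so that $\|u(x)\|_p=1$.

\begin{lemma}\label{lem:form}
We have $f^*\ge1/2$, and $\|Au(x)\|_q\ge\frac{f(x)}{f^*}\|A\|_{p\to q}$ for every
$x\in\Delta$.
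\end{lemma}

\begin{proof}
Write $x=(tz,(1-t)y)$, where $0<t<1$ and $z\in\R^m$, $y\in\R^n$ are positive
probability vectors. The entrywise powers $v=z^a$ and $u=y^b=u(x)$ satisfy
$\|v\|_{q^*}=\|u\|_p=1$, and
\[
  f(x)=t^a(1-t)^b\,v^\top Au .
\]
As $z$ and $y$ vary, $v$ and $u$ range over all positive unit vectors, except that
a zero exponent gives the vector $\one$, which dominates the unit ball of
$\ell_\infty$. Since $A$ is non-negative, the supremum of $v^\top Au$ is
therefore $\|A\|_{p\to q}$. Hence $f^*=K\|A\|_{p\to q}$, where
$K=\sup_t t^a(1-t)^b\ge1/2$. H\"older's inequality gives $f(x)\le K\|Au(x)\|_q$.
\end{proof}

For $\eta>0$ and positive $x$, define the barrier objective
\[
  \Phi_\eta(x)=\eta f(x)+\sum_\ell\ln x_\ell .
\]
We change $x$ multiplicatively, to $x\circ(\one+h)$. With weights
$w_{ij}=A_{ij}x_i^ax_j^b$, define the vector $g$ and the symmetric matrix $L$
\emph{at $(x,\eta)$} by
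\begin{align}
  \langle g,h\rangle&=\sum_\ell h_\ell+\eta\sum_{ij}w_{ij}\,(ah_i+bh_j),\label{eq:g}\\
  h^\top Lh&=\sum_\ell h_\ell^2+\eta\sum_{ij}w_{ij}
     \big(ab\,(h_i-h_j)^2+ac\,h_i^2+bc\,h_j^2\big).\label{eq:L}
\end{align}
Both can be formed in time $O(s)$. The matrix $L$ is the identity plus a graph
Laplacian plus a non-negative diagonal matrix. So it is SDD, it has $O(s)$
non-zero entries, and $\|h\|_\infty\le\|h\|_2\le\|h\|_L$. The next lemma is all we
need to know about how $\Phi_\eta$ changes.

\begin{lemma}\label{lem:model}
Let $x\in\Delta$, and let every entry of $h$ exceed $-1$. Then
\begin{align}
  \Phi_\eta(x\circ(\one+h))-\Phi_\eta(x)&\le\langle g,h\rangle-\tfrac12\|h\|_L+\tfrac12,
  \label{eq:upper}\\
  \Phi_\eta(x\circ(\one+h))-\Phi_\eta(x)&\ge\langle g,h\rangle-\|h\|_L^2
  \qquad\text{if }\|h\|_L\le\tfrac12 .\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi_{ij}$ take the values $1+h_i$, $1+h_j$, $1$ with probabilities $a,b,c$.
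Its mean is $1+ah_i+bh_j$, its geometric mean is $G_{ij}=(1+h_i)^a(1+h_j)^b$, and
its variance is the expression in large parentheses in \eqref{eq:L}. The left
side of \eqref{eq:upper} equals
$\sum_\ell\ln(1+h_\ell)+\eta\sum_{ij}w_{ij}(G_{ij}-1)$. This is
$\langle g,h\rangle-R$, where
\[
  R=\sum_\ell D(1+h_\ell,1)+\eta\sum_{ij}w_{ij}\,(\E\xi_{ij}-G_{ij}).
\]
Let $\rho=\|h\|_L$, and let $\lambda>0$ be the least of the numbers $1$ and
$1+h_\ell$. All these numbers lie in $[\lambda,1+\rho]$. Applying \eqref{eq:D} and
Lemma~\ref{lem:CF} term by term gives
\[
  \frac{\rho^2}{2(1+\rho)}\le R\le\frac{\rho^2}{2\lambda}.
\]
Now \eqref{eq:upper} follows from $\rho^2/(1+\rho)\ge\rho-1$, and
\eqref{eq:lower} follows because $\rho\le1/2$ implies $\lambda\ge1/2$.
\end{proof}

\section{A barrier method for \texorpdfstring{$\|A\|_{p\to q}$}{the norm}}

A change $x\circ(\one+h)$ preserves the sum of the coordinates exactly when
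$\langle x,h\rangle=0$. In Section~\ref{sec:newton} we give a routine
$\textsc{Direction}(x,g,L)$ that finds a nearly steepest direction of this kind.
Precisely, it returns $h$ with
\begin{equation}\label{eq:direction}
  \langle x,h\rangle=0,\qquad \|h\|_L\le1,\qquad
  \langle g,k\rangle\le6\,\langle g,h\rangle\,\|k\|_L
  \ \text{ whenever }\langle x,k\rangle=0 .
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{SimplexBarrier}}\label{alg:main}
\KwIn{Non-negative $A$, exponents $p\ge q\ge1$, accuracy $\eps$.}
\KwOut{$u$ with $\|u\|_p=1$ and $\|Au\|_q\ge(1-\eps)\|A\|_{p\to q}$.}
If $A=0$, return a standard basis vector. Otherwise normalize $A$ as in
Section~\ref{sec:form}\;
$x\gets\one/N$,\quad $\eta\gets1/(2s)$,\quad $\alpha\gets1/(5\sqrt N)$\;
\While{$\eta<4N/\eps$}{
  Form $g$ and $L$ at $(x,\eta)$, and set $h\gets\textsc{Direction}(x,g,L)$\;
  \eIf{$\langle g,h\rangle>1/24$}
    {$x\gets x\circ(\one+h/48)$ \quad(a \emph{move})\;}
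    {$\eta\gets(1+\alpha)\eta$ \quad(a \emph{raise})\;}
}
\Return $u(x)$, with zeros in the deleted columns\;
\end{algorithm}

We show that throughout the algorithm
\begin{equation}\label{eq:inv}
  x\in\Delta\qquad\text{and}\qquad
  \Phi_\eta(x')\le\Phi_\eta(x)+\tfrac12\quad\text{for all }x'\in\Delta .
\end{equation}

\subsection{Initialization}

The point $\one/N$ maximizes $\sum_\ell\ln x_\ell$ on $\Delta$. For $\eta=1/(2s)$
we have $0\le\eta f\le1/2$ on $\Delta$. So \eqref{eq:inv} holds at the start.

\subsection{Moves and raises}

\begin{lemma}\label{lem:path}
Every iteration preserves \eqref{eq:inv}, and there are
$O(\sqrt N\log(s/\eps))$ iterations.
\end{lemma}

\begin{proof}
Consider a move. Since $\langle x,h\rangle=0$ and $\|h\|_\infty\le\|h\|_L\le1$,
the new point lies in $\Delta$. By \eqref{eq:lower}, $\Phi_\eta$ increases by at
least
\[
  \frac1{24}\cdot\frac1{48}-\frac1{48^2}=\frac1{48^2}.
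\]
So \eqref{eq:inv} is preserved. Moreover, \eqref{eq:inv} allows at most $48^2/2$
consecutive moves.

Consider a raise, and let $g',L'$ be taken at $(x,\eta')$ with
$\eta'=(1+\alpha)\eta$. By \eqref{eq:g} and \eqref{eq:L}, we have
$g'=(1+\alpha)g-\alpha\one$ and $\|k\|_{L'}\ge\|k\|_L$ for all $k$. Any
$x'\in\Delta$ has the form $x\circ(\one+k)$, where $\langle x,k\rangle=0$ and all
entries of $k$ exceed $-1$. Since $\langle g,h\rangle\le1/24$, property
\eqref{eq:direction} gives $\langle g,k\rangle\le\frac14\|k\|_L$. Also
$|\langle\one,k\rangle|\le\sqrt N\|k\|_2\le\sqrt N\|k\|_L$. Hence
\[
  \langle g',k\rangle\le\Big(\frac{1+\alpha}4+\alpha\sqrt N\Big)\|k\|_L
  \le\Big(\frac3{10}+\frac15\Big)\|k\|_L\le\frac12\|k\|_{L'} .
\]
Now \eqref{eq:upper}, applied at $(x,\eta')$, gives
$\Phi_{\eta'}(x')\le\Phi_{\eta'}(x)+\frac12$, as required.

Finally, the loop ends once $\eta$ has grown by a factor $8sN/\eps$. This takes
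$O(\sqrt N\log(s/\eps))$ raises, and each raise is preceded by $O(1)$ moves.
\end{proof}

\subsection{Termination}

\begin{lemma}\label{lem:end}
If \eqref{eq:inv} holds and $\eta\ge4N/\eps$, then
$\|Au(x)\|_q\ge(1-\eps)\|A\|_{p\to q}$.
\end{lemma}

\begin{proof}
Let $x'\in\Delta$. The midpoint $(x+x')/2$ lies in $\Delta$ and is entrywise at
least $x/2$. By \eqref{eq:inv} and the concavity of $f$,
\[
  \frac12\ \ge\ \Phi_\eta\Big(\frac{x+x'}2\Big)-\Phi_\eta(x)
  \ \ge\ \frac\eta2\big(f(x')-f(x)\big)-N\ln2 .
\]
Taking the supremum over $x'$, and using $N\ge2$ and $f^*\ge1/2$, we get
\[
  f^*-f(x)\le\frac{1+2N\ln2}{\eta}\le\frac{2N}\eta\le\frac\eps2\le\eps f^* .
\]
The claim follows from Lemma~\ref{lem:form}.
\end{proof}

\section{Newton directions from two Laplacian solves}\label{sec:newton}

It remains to achieve \eqref{eq:direction}. For $r\ne0$, let $\textsc{Unit}(r)$
run the solver of Theorem~\ref{thm:solver} on $L$ and $r$, and divide its output
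$y$ by $\|y\|_L$. The guarantee of the solver implies $y\neq0$. Set
$\textsc{Unit}(0)=0$.

\begin{lemma}\label{lem:unit}
The vector $d=\textsc{Unit}(r)$ satisfies $\|d\|_L\le1$, and
$\langle r,k\rangle\le2\langle r,d\rangle\|k\|_L$ for all $k\in\R^N$.
\end{lemma}

\begin{proof}
Assume $r\ne0$ and let $y^*=L^{-1}r$. Squaring $\|y-y^*\|_L\le\frac12\|y^*\|_L$
gives
\[
  2\langle r,y\rangle\ge\|y\|_L^2+\tfrac34\|y^*\|_L^2\ge\|y\|_L\|y^*\|_L ,
\]
so $\|y^*\|_L\le2\langle r,d\rangle$. By Cauchy--Schwarz,
$\langle r,k\rangle=k^\top Ly^*\le\|y^*\|_L\|k\|_L$.
\end{proof}

The first solve below is used to enforce the constraint $\langle x,h\rangle=0$,
and the second finds the direction.

\begin{algorithm}[H]
\caption{$\textsc{Direction}(x,g,L)$}\label{alg:direction}
$d_1\gets\textsc{Unit}(x)$\;
$\tilde g\gets g-\dfrac{\langle g,d_1\rangle}{\langle x,d_1\rangle}\,x$\;
$d_2\gets\textsc{Unit}(\tilde g)$\;
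\Return $h=\dfrac13\Big(d_2-\dfrac{\langle x,d_2\rangle}{\langle x,d_1\rangle}\,d_1\Big)$\;
\end{algorithm}

\begin{lemma}\label{lem:direction}
Algorithm~\ref{alg:direction} runs in expected time $\Ot(s)$, and its output
satisfies \eqref{eq:direction}.
\end{lemma}

\begin{proof}
The algorithm makes at most two calls to the solver and does $O(s)$ other work.

Apply Lemma~\ref{lem:unit} with $r=x$. The choice $k=x$ shows that
$\langle x,d_1\rangle>0$, so the divisions are valid. The choices $k=\pm d_2$ show
that $|\langle x,d_2\rangle|\le2\langle x,d_1\rangle$, so
$\|h\|_L\le(1+2)/3=1$. Expanding the definitions gives $\langle x,h\rangle=0$ and
$3\langle g,h\rangle=\langle\tilde g,d_2\rangle$. If $\langle x,k\rangle=0$, then
Lemma~\ref{lem:unit} with $r=\tilde g$ gives
\[
  \langle g,k\rangle=\langle\tilde g,k\rangle
  \le2\langle\tilde g,d_2\rangle\|k\|_L=6\langle g,h\rangle\|k\|_L .\qedhere
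\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scaling $A$ and deleting zero rows and columns do not affect the approximation
ratio. By Lemma~\ref{lem:path}, Algorithm~\ref{alg:main} stops after
$O(\sqrt N\log(s/\eps))$ iterations with \eqref{eq:inv} in force. By
Lemma~\ref{lem:end}, its output has the stated accuracy. By
Lemma~\ref{lem:direction}, each iteration takes expected time $\Ot(s)$. The total
is $\Ot(s\sqrt N\log(1/\eps))$, and $N\le2s$.
\end{proof}

\section*{AI Methodology}

The proof and the text were produced by Claude, an AI system. The algorithm has
not been implemented and its constants have not been optimized, so we make no
claim about its speed in practice.

\end{document}
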